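\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\CX}{\mathcal{X}}
\newcommand{\bX}{\bar{\mathcal{X}}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uc}{\underline{c}}

\title{A martingale proof of the convergence to the spatially structured trait substitution sequence}
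\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider an asexual population whose individuals diffuse in a bounded domain, reproduce, mutate and compete. Leman proved that, when the population is large and mutations are rare, it converges to a process that jumps between stationary spatial distributions. We give a short proof of this theorem, for the whole range of mutation rates. It uses no large deviation principle, no long time analysis of a reaction-diffusion system and no comparison with branching processes. First, we show that competition cancels when two spatial modes of the same trait are compared, so that each trait is described by one number. Then, we read the invasion probability from a product martingale. Finally, a single supermartingale follows a successful mutant from a bounded number of individuals to the extinction of the resident.
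\end{abstract}

\section{Introduction}
\label{sec_intro}

In a large population with rare mutations, evolution can be pictured as a succession of resident traits, each replaced in turn by a fitter mutant. This picture is the trait substitution sequence (TSS) of Metz et al.~\cite{metz}. Champagnat~\cite{champagnat} derived it from an individual-based model, and M\'el\'eard and Tran~\cite{meleard_tran} treated populations with an age structure; see~\cite{bovier_kraut} for a recent account. In a heterogeneous habitat, a resident has a spatial distribution as well as a trait, and the chances of a mutant depend on its birthplace. The corresponding limit theorem is due to Leman~\cite{leman}.

Leman's proof follows the scheme of~\cite{champagnat} and rests on a Freidlin--Wentzell theory for measure-valued processes, built for the purpose. For populations without spatial structure, Gupta, Metz and Tran~\cite{gupta} found a simpler route based on averaging. They obtain the convergence of occupation measures, and they keep the couplings with branching processes. We know of no other proof in the spatial case. The aim of this paper is to give one that needs only elementary stochastic calculus and classical facts on the Neumann problem.

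The model comes from Champagnat and M\'el\'eard~\cite{champagnat_meleard}, where it is constructed. The habitat $\CX\subset\R^{d_1}$ is open, bounded and convex, with a $C^2$ boundary. The trait space $\CU\subset\R^{d_2}$ is compact. Each individual has weight $1/K$, and the population at time $t$ is the measure
\[
\nu^K_t=\frac1K\sum_i\delta_{(X^i_t,U^i)}
\]
on $\bX\times\CU$, where the sum runs over the living individuals. An individual with location $x$ and trait $u$ behaves as follows.
\begin{itemize}[noitemsep]
\item It moves, independently of the others, as a normally reflected Brownian motion with generator $m^u\Delta$.
\item It gives birth at $x$ at rate $b^u(x)$. With probability $q_Kp^u(x)$ the child is a mutant, whose trait has law $k(x,u,v)dv$. Otherwise the child has trait $u$.
\item It dies at rate $d^u(x)+\int c^{uw}(y)\,\nu^K_t(dy,dw)$.
\end{itemize}
The competition felt by an individual thus depends on the locations of its competitors, but not on its own.

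\begin{assumption}
\label{ass_coef}
\begin{enumerate}[noitemsep]
\item The functions $m,b,d,c,k$ are continuous, and $b,d,c$ are Lipschitz in the space variable. The function $p$ is Borel with values in $[0,1]$.
\item We have $m>0$, $0\le b\le\bar b$, $0\le d\le\bar d$, $0<\uc\le c\le\bar c$ and $0\le k\le\bar k$.
\item All the initial individuals have the same trait $u_0$, and $\nu^K_0$ converges in law to a deterministic non-zero measure $\xi_0$.
\end{enumerate}
\end{assumption}

\noindent\textbf{Notation}
\begin{itemize}[noitemsep]
\item Finite measures carry the weak topology. We write $\la\mu,f\ra=\int f\,d\mu$ and $|\mu|=\la\mu,1\ra$. The supremum norm is $\|f\|$.
\item For a population $\mu$, the measure $\mu^w=\mu(\cdot\times\{w\})$ on $\bX$ describes the individuals with trait $w$.
\item $\CS_K(w,a)$ is the set of populations, with weights $1/K$, in which every individual has trait $w$ and the total mass belongs to $[a,1/a]$.
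\item $\CD$ is the set of functions $f$ that belong to $W^{2,r}(\CX)$ for all $r<\infty$, hence to $C^1(\bX)$, and satisfy $\Delta f\in C(\bX)$ and $\partial_nf=0$ on $\partial\CX$.
\item An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $K\to\infty$. The symbol $o(1)$ denotes a term that tends to $0$ in probability, uniformly over the stated range of times.
\item $A$ is a positive constant that may change from line to line. It never depends on $K$, nor on the integer $n$ of Section~\ref{sec_mutant}.
\end{itemize}

\section{Main theorem}
\label{sec_theo}

Let $L^w=m^w\Delta+b^w-d^w$, with Neumann boundary condition. We use the following classical facts~\cite{bass_hsu,davies,grisvard}.
\begin{enumerate}[label=(F\arabic*),noitemsep]
\item $L^w$ is self-adjoint on $L^2(\CX)$ with compact resolvent, and its eigenfunctions belong to $\CD$. Its largest eigenvalue $H^w$ is simple, with an eigenfunction that is positive on $\bX$.
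\item The reflected Brownian motion has a transition density bounded by $A(1+t^{-d_1/2})$. The semigroup $e^{tL^w}$ is strongly continuous on $C(\bX)$ and, for $t>0$, maps $L^2(\CX)$ continuously into $C(\bX)$.
\end{enumerate}
By (F2), the eigenfunction expansion of $e^{tL^w}f$ converges uniformly. Hence \emph{the eigenfunctions of $L^w$ span a dense subspace of $C(\bX)$}. The density bound also extends It\^o's formula to functions of $\CD$, by approximation in $W^{2,r}(\CX)$ with $r>d_1$.

\begin{definition}
Let $\pi^w$ be the probability measure whose density is a principal eigenfunction of $L^w$, and let $h^w$ be the principal eigenfunction such that $\la\pi^w,h^w\ra=1$. We set $\kappa^{vu}=\la\pi^u,c^{vu}\ra$. A trait $u$ is \emph{viable} if $H^u>0$. Its equilibrium is then
\[
\bar\xi^u(dx)=\bar g^u(x)dx=\frac{H^u}{\kappa^{uu}}\,\pi^u(dx).
\]
\end{definition}

Note that $|\bar\xi^u|\le\bar b/\uc$. A resident $u$ at equilibrium exerts on a trait $v$ the competition
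\[
\bar C^{vu}=\la\bar\xi^u,c^{vu}\ra=H^u\kappa^{vu}/\kappa^{uu}>0 .
\]
The next assumption is the principle that invasion implies fixation.

\begin{assumption}
\label{ass_iif}
For every viable $u$ and almost every $v\in\CU$, one of the following holds:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $H^v\kappa^{uu}-H^u\kappa^{vu}\le0$;
\item $H^v\kappa^{uu}-H^u\kappa^{vu}>0$ and $H^u\kappa^{vv}-H^v\kappa^{uv}<0$.
\end{enumerate}
\end{assumption}

\begin{definition}
Let $u$ be viable. If $H^v\le\bar C^{vu}$, which is condition (i), we set $\phi^{vu}=0$. Otherwise, $\phi^{vu}\in\CD$ is the unique positive solution to
\begin{equation}
\label{eq_phi}
m^v\Delta\phi+(b^v-d^v-\bar C^{vu})\phi-b^v\phi^2=0\ \text{ in }\CX,\qquad \partial_n\phi=0\ \text{ on }\partial\CX .
\end{equation}
\end{definition}

Equation~\eqref{eq_phi} is the classical diffusive logistic equation~\cite{cantrell_cosner}. Its positive solution lies between a small multiple of $h^v$ and the constant $1$, which are a subsolution and a supersolution. In particular $0<\min\phi^{vu}\le\max\phi^{vu}\le1$, and $v$ is viable whenever $\phi^{vu}\neq0$.

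\begin{theorem}[Leman {\cite[Theorem 2.5]{leman}}]
\label{theo_main}
Suppose that Assumptions~\ref{ass_coef} and~\ref{ass_iif} hold, that $u_0$ is viable, and that
\begin{equation}
\label{eq_scaling}
Kq_K\log K\to0\qquad\text{and}\qquad Kq_Ke^{KV}\to+\infty\ \text{ for all }V>0 .
\end{equation}
Let $(U_t)_{t\ge0}$ be the Markov process that starts from $u_0$ and jumps from $u$ to $v$ at rate $\omega(u,v)dv$, where
\[
\omega(u,v)=\int_\CX p^u(x)b^u(x)\phi^{vu}(x)\bar g^u(x)k(x,u,v)\,dx .
\]
Then the finite dimensional distributions of $(\nu^K_{t/(Kq_K)})_{t>0}$ converge to those of $(\Lambda_t)_{t>0}$, where $\Lambda_t=\bar\xi^{U_t}\delta_{U_t}$. The time $t=0$ may be included when $\xi_0=\bar\xi^{u_0}\delta_{u_0}$.
\end{theorem}

Two points about the statement in the arXiv version of~\cite{leman} should be noted. First, the two limits in~\eqref{eq_scaling} are interchanged there, and no sequence satisfies the printed condition. The proof in that paper uses~\eqref{eq_scaling}, which is the condition of~\cite{champagnat}. Second, the positivity of $\uc$ and the viable monomorphic initial state are left implicit in that statement, and are used in its proof (Section~6 there). Our other hypotheses are slightly weaker: we allow equality in~(i), a birth rate that vanishes in places, and initial masses without moments.

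The proof in~\cite{leman} establishes a large deviation upper bound, represents the rate function in Orlicz spaces, and deduces an exit time estimate. It then follows each invasion through three phases, using couplings with branching diffusions and the long time results of~\cite{lmm} for the limiting reaction-diffusion system. We use no result of~\cite{leman} or~\cite{lmm}. The following three arguments replace these steps.

The first concerns the spatial structure. Competition multiplies all the spatial modes of a trait by the same random factor, so the spectral gap of $L^w$ forces the profile towards $\pi^w$ whatever the competitors do. Leman, M\'el\'eard and Mirrahimi~\cite{lmm} used this cancellation for the deterministic equation. We apply it to the particle system on time windows of fixed length, as is customary in stochastic approximation~\cite{benaim}.

The second concerns invasion. We follow the mutant only until it has $n$ individuals, with $n$ independent of $K$; a level of establishment plays a similar role in~\cite{billiard}. This takes a time of order one, and the probability of success is read from the product martingale of McKean~\cite{mckean}. All the rest of the substitution is controlled by one supermartingale, a ratio of powers of the two population sizes. Such ratios go back to Volterra's work on competitive exclusion~\cite{volterra} and are standard for Lotka--Volterra equations~\cite{hofbauer,zeeman}. The point here is that the ratio remains a supermartingale when the mutant has only $n$ individuals, and also when the resident is about to disappear.

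The third concerns successive mutations. By uniformization~\cite{jensen}, they can occur only at the points of an independent Poisson process. Given these points, the theorem follows by a finite induction with deterministic times.

Section~\ref{sec_bounds} bounds the fluctuations and the total mass. Section~\ref{sec_profile} deals with the spatial profile, and Section~\ref{sec_mutant} with the fate of one mutant. Theorem~\ref{theo_main} is proved in Section~\ref{sec_proof}.

\section{Bounds on the fluctuations and on the total mass}
\label{sec_bounds}

In Sections~\ref{sec_bounds} to~\ref{sec_mutant} we study the \emph{clonal process} $\zeta=\zeta^K$, in which mutant children are discarded. Its birth rate is $b_K^w=(1-q_Kp^w)b^w$. The initial state is deterministic, its mass is bounded in $K$, and it is carried by a fixed set $\CT$ of one or two traits. We fix times $T_K$ such that
\begin{equation}
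\label{eq_TK}
T_K/\log K\to+\infty\qquad\text{and}\qquad(\log T_K)/K\to0 .
\end{equation}
Each result is proved along an arbitrary sequence of initial states satisfying its hypotheses. It is therefore uniform over such states, and it applies to random initial states that satisfy the hypotheses in probability.

For $w\in\CT$, we set
\[
C^w_t=\sum_{w'\in\CT}\la\zeta^{w'}_t,c^{ww'}\ra,\qquad Y^w_t=\la\zeta^w_t,h^w\ra,\qquad N^w_t=K|\zeta^w_t| .
\]
Since $h^w$ is positive on $\bX$, we have $|\zeta^w|/A\le Y^w\le A|\zeta^w|$. For $f\in\CD$, It\^o's formula gives
\begin{equation}
\label{eq_ito}
\la\zeta^w_t,f\ra=\la\zeta^w_0,f\ra+\int_0^t\la\zeta^w_s,L^wf-C^w_sf-q_Kp^wb^wf\ra\,ds+\CM_t .
\end{equation}
Here $\CM$ is a local martingale with jumps bounded by $\|f\|/K$ and with bracket
\begin{equation}
\label{eq_bracket}
\la\CM\ra_t=\frac1K\int_0^t\big\la\zeta^w_s,\,2m^w|\nabla f|^2+(b^w_K+d^w+C^w_s)f^2\big\ra\,ds .
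\end{equation}
We say that a process $E$, depending on $K$, is \emph{negligible} on $[0,\tau]$ if, for every $\eta>0$, w.h.p.
\begin{equation}
\label{eq_negl}
|E_t-E_s|\le\eta(1+t-s)\qquad\text{for all }0\le s\le t\le\tau .
\end{equation}

\begin{lemma}
\label{lemma_noise}
Let $B>0$ and $\tau_B=\inf\{t:|\zeta_t|>B\}$. Then $\CM$ is negligible on $[0,T_K\wedge\tau_B]$.
\end{lemma}

\begin{proof}
We use Bernstein's inequality~\cite[Appendix B]{shorack}: a martingale that starts from $0$, with jumps bounded by $S_1$ and bracket bounded by $S_2$, leaves $(-x,x)$ with probability at most $2\exp(-x^2/(2S_1x+2S_2))$. For $\CM$ stopped at $\tau_B$ and restricted to an interval $[j,j+1]$, we can take $S_1=S_2=A/K$. Its oscillation on this interval therefore exceeds $\eta/2$ with probability at most $2e^{-KV}$, for some $V>0$. By~\eqref{eq_TK}, w.h.p.\ this happens for no integer $j\le T_K$. Since $[s,t]$ is covered by at most $t-s+2$ such intervals, \eqref{eq_negl} follows.
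\end{proof}

The next lemma is deterministic. It says that a negligible term cannot push a path far against its drift.

\begin{lemma}
\label{lemma_barrier}
Let $z_t=z_0+\int_0^t\gamma_s\,ds+E_t$ on $[0,\tau]$, where $\gamma$ is bounded and $E$ satisfies $E_0=0$ and~\eqref{eq_negl}. Suppose that $z_0\le\alpha$, and that $\gamma_s\le-\eta$ whenever $s<\tau$ and $z_s>\alpha$. Then $z\le\alpha+\eta$ on $[0,\tau]$.
\end{lemma}

\begin{proof}
Fix $t$ and let $s=\sup\{r\le t:z_r\le\alpha\}$. For $r\le s$ such that $z_r\le\alpha$,
\[
z_t\le\alpha+\|\gamma\|(s-r)-\eta(t-s)+\eta(1+t-r).
\]
Such times $r$ can be taken arbitrarily close to $s$.
\end{proof}

\begin{proposition}
\label{prop_mass}
\begin{enumerate}[label=(\alph*),noitemsep]
\item There exists $B>\bar b/\uc$, depending only on the bound on the initial mass, such that w.h.p.\ $|\zeta_t|\le B$ for all $t\le T_K$. The same holds for $\nu^K$.
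\item If all the traits in $\CT$ are viable and $|\zeta_0|\ge a_0>0$, there exists $a>0$, depending only on $\CT$ and $a_0$, such that w.h.p.\ $|\zeta_t|\ge a$ for all $t\le T_K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $\alpha\ge1+\bar b/\uc$ larger than the initial masses, and $B=\alpha+1$. The drift of $|\zeta|$ is at most $(\bar b-\uc|\zeta|)|\zeta|$, hence at most $-\uc$ when $|\zeta|>\alpha$. By Lemmas~\ref{lemma_noise} and~\ref{lemma_barrier} with $\eta<\min(1,\uc)$, w.h.p.\ $|\zeta|<B$ on the closed interval $[0,T_K\wedge\tau_B]$. Thus $\tau_B>T_K$. The mass of $\nu^K$ obeys the same bounds on its drift, jumps and bracket, so the argument applies to it as well.

We record a consequence of (a). If $L^w\psi=\lambda\psi$, then~\eqref{eq_ito}, Lemma~\ref{lemma_noise} and $q_K\to0$ give
\begin{equation}
\label{eq_mode}
\la\zeta^w_t,\psi\ra=\la\zeta^w_0,\psi\ra+\int_0^t(\lambda-C^w_s)\la\zeta^w_s,\psi\ra\,ds+E_t,\qquad E\text{ negligible on }[0,T_K].
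\end{equation}

(b) Let $Y=\sum_{w\in\CT}Y^w$ and $H=\min_{w\in\CT}H^w>0$. Choose $y>0$ so small that $Y_0\ge2y$, and that $Y<2y$ implies $C^w\le H/2$ for all $w\in\CT$. Let $\tau=\inf\{t:Y_t\le y\}$. Sum~\eqref{eq_mode} over $w$, with $\psi=h^w$. Before $\tau$, the resulting drift is at least $Hy/2$ whenever $Y<2y$. We apply Lemma~\ref{lemma_barrier} to $-Y$, with $\alpha=-2y$ and $\eta<\min(y,Hy/2)$. It shows that w.h.p.\ $Y>y$ on $[0,T_K\wedge\tau]$, so that $\tau>T_K$.
\end{proof}

\section{Relaxation of the spatial profile}
\label{sec_profile}

We now show that the measure $\zeta^w_t$ is determined, up to a small error, by the number $Y^w_t$. The trait $w$ need not be viable or abundant.

\begin{proposition}
\label{prop_profile}
For $w\in\CT$ and $f\in C(\bX)$,
\begin{equation}
\label{eq_profile}
\la\zeta^w_t,f\ra=Y^w_t\la\pi^w,f\ra+o(1)
\end{equation}
uniformly on $[T_K/2,T_K]$. If $\zeta^w_0$ converges to a multiple of $\pi^w$, possibly zero, then~\eqref{eq_profile} holds uniformly on $[0,T_K]$.
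\end{proposition}

\begin{proof}
We drop the index $w$. The difference $\la\zeta_t,f\ra-Y_t\la\pi,f\ra$ is linear in $f$, and w.h.p.\ it is bounded by $A\|f\|$ on $[0,T_K]$. By density, it is enough to treat eigenfunctions. The difference vanishes for $f=h$. So let $\psi$ be an eigenfunction with eigenvalue $\lambda<H$, and let $Z_t=\la\zeta_t,\psi\ra$. By orthogonality $\la\pi,\psi\ra=0$, and we must show that $Z_t=o(1)$.

Fix $\ell>0$. As $C$ is w.h.p.\ bounded, \eqref{eq_mode} and Gronwall's lemma give, uniformly over $0\le s\le t\le(s+\ell)\wedge T_K$,
\begin{equation}
\label{eq_window}
Z_t=e^{\lambda(t-s)-\int_s^tC_r dr}\,Z_s+o(1),\qquad Y_t=e^{H(t-s)-\int_s^tC_r dr}\,Y_s+o(1).
\end{equation}
The competition factor is the same in both formulas. Taking $s=t-\ell$ and using $|Z_s|\le\|\psi/h\|\,Y_s$, we find
\[
|Z_t|\le\|\psi/h\|\,e^{-(H-\lambda)\ell}\,Y_t+o(1)\qquad\text{on }[\ell,T_K].
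\]
Since $Y$ is w.h.p.\ bounded and $\ell$ is arbitrary, the first claim follows. Under the additional hypothesis, $Z_0\to0$. Then~\eqref{eq_window} with $s=0$ gives $Z_t=o(1)$ on $[0,\ell]$, and the second claim follows.
\end{proof}

On a range of times where~\eqref{eq_profile} holds for every trait of $\CT$, we obtain
\begin{equation}
\label{eq_comp}
C^w_t=\sum_{w'\in\CT}\kappa^{ww'}Y^{w'}_t+o(1).
\end{equation}
Insert this in~\eqref{eq_mode} with $\psi=h^w$ and apply Gronwall's lemma. On any window of fixed length inside that range, $(Y^w)_{w\in\CT}$ then differs by $o(1)$ from the solution to
\begin{equation}
\label{eq_LV}
\dot y^w=\Big(H^w-\sum_{w'\in\CT}\kappa^{ww'}y^{w'}\Big)y^w
\end{equation}
that takes the same value at the beginning of the window. We shall use~\eqref{eq_LV} only for a single trait, or at an equilibrium.

\begin{proposition}
\label{prop_mono}
Let $u$ be viable, $a>0$ and $\zeta_0\in\CS_K(u,a)$. For every bounded Borel function $f$, $\la\zeta^u_{T_K},f\ra\to\la\bar\xi^u,f\ra$ in probability. In particular, $\zeta_{T_K}\to\bar\xi^u\delta_u$ in probability.
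\end{proposition}

\begin{proof}
By Proposition~\ref{prop_mass}, w.h.p.\ $Y^u$ stays in a fixed compact subset of $(0,\infty)$ until $T_K$. Here~\eqref{eq_LV} is the logistic equation, whose solutions converge to $H^u/\kappa^{uu}$ uniformly over starting points in this set. Using the window $[T_K-\ell,T_K]$ with $\ell$ arbitrarily large, we get $Y^u_{T_K}\to H^u/\kappa^{uu}$ in probability. For continuous $f$, Proposition~\ref{prop_profile} concludes.

The remaining case is needed only because $p$ may be discontinuous. If we ignore deaths and raise the birth rate to $\bar b$, (F2) shows that
\[
\E\big[\la\zeta^u_{T_K},|f|\ra\,\big|\,\zeta_{T_K-1}\big]\le A\,|\zeta_{T_K-1}|\,\|f\|_{L^1(\CX)} .
\]
As $\bar g^u$ is bounded, it suffices to approximate $f$ in $L^1(\CX)$ by continuous functions.
\end{proof}

\section{Invasion and fixation of a mutant}
\label{sec_mutant}

In this section $u$ is viable, and $v\neq u$ satisfies condition (i) or (ii) of Assumption~\ref{ass_iif}. We write $\phi=\phi^{vu}$ and $\bar C=\bar C^{vu}$. The initial state is such that
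\[
\zeta^u_0\to\bar\xi^u\qquad\text{and}\qquad\zeta^v_0=\tfrac1K\delta_{x_K},
\]
where the points $x_K\in\bX$ are arbitrary.

\begin{proposition}
\label{prop_dimo}
There exists $a>0$, depending only on $u$ and $v$, such that
\[
\Pb\big(\zeta_{T_K}\in\CS_K(v,a)\big)=\phi(x_K)+o(1),\qquad\Pb\big(\zeta_{T_K}\in\CS_K(u,a)\big)=1-\phi(x_K)+o(1).
\]
\end{proposition}

The second part of Proposition~\ref{prop_profile} applies to both traits, so~\eqref{eq_profile} and~\eqref{eq_comp} hold on $[0,T_K]$. Moreover, $(Y^u_0,Y^v_0)$ converges to $(H^u/\kappa^{uu},0)$, which is an equilibrium of~\eqref{eq_LV}. Hence, for every fixed $\ell$,
\begin{equation}
\label{eq_frozen}
C^v_t=\bar C+o(1)\quad\text{and}\quad|\zeta^u_t|=|\bar\xi^u|+o(1)\qquad\text{on }[0,\ell].
\end{equation}
For an integer $n\ge2$, let
\[
\sigma=\inf\{t:N^v_t\in\{0,n\}\}.
\]
Events involving $N^v_\sigma$ are understood to include $\sigma<\infty$. We split the proof at time $\sigma$.

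\subsection{Survival probability}

\begin{lemma}
\label{lemma_survival}
For each $n$, we have $\lim_{\ell\to\infty}\limsup_K\Pb(\sigma>\ell)=0$ and
\[
\limsup_{K\to\infty}\big|\Pb(N^v_\sigma=n)-\phi(x_K)\big|\le A/n .
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,\bar C/2)$. Let $\rho=\inf\{t:|C^v_t-\bar C|>\varepsilon\}$ and $\sigma'=\sigma\wedge\rho$. For $g\in\CD$ with values in $[0,1]$, let $\Pi_t=\prod_ig(X^i_t)$, where the product runs over the living mutants and the empty product is $1$. By It\^o's formula, the drift of $\Pi$ is
\begin{equation}
\label{eq_product}
\sum_i(\CA_tg)(X^i_t)\prod_{j\ne i}g(X^j_t),\qquad\text{where}\quad\CA_tg=m^v\Delta g+(1-g)(d^v+C^v_t-b^v_Kg).
\end{equation}

First take for $g$ a constant $z\in(0,1/2]$ such that $\bar bz\le\bar C/4$. Before $\sigma'$ we have $\CA_tg\ge\bar C/8$, so the drift is at least $z^n\bar C/8$. As $0\le\Pi\le1$, optional stopping gives
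\[
\E[\sigma']\le A_n:=8z^{-n}/\bar C .
\]
By~\eqref{eq_frozen}, w.h.p.\ $\rho>\ell$. Thus $\Pb(\sigma=\sigma'\le\ell)\ge1-A_n/\ell-o(1)$ for every $\ell$. This proves the first claim, and shows that w.h.p.\ $\sigma'=\sigma$.

\emph{Case (i).} Here $H^v\le\bar C$ and $\phi=0$. By~\eqref{eq_ito}, before $\sigma'$ the drift of $KY^v$ is at most $(H^v-C^v)KY^v\le\varepsilon n\|h^v\|$. Therefore
\[
n\,(\min h^v)\,\Pb(N^v_{\sigma'}=n)\le\E[KY^v_{\sigma'}]\le\|h^v\|(1+\varepsilon nA_n).
\]
We let $K\to\infty$ and then $\varepsilon\to0$.

\emph{Case (ii).} Take $g=1-\phi$. By~\eqref{eq_phi},
\[
\CA_tg=(C^v_t-\bar C)\phi+q_Kp^vb^v\phi(1-\phi).
\]
Before $\sigma'$, the drift~\eqref{eq_product} is thus at most $n(\varepsilon+\bar bq_K)$ in absolute value, and
\[
\big|\E[\Pi_{\sigma'}]-(1-\phi(x_K))\big|\le nA_n(\varepsilon+\bar bq_K).
\]
Now $\Pi_\sigma=1$ if $N^v_\sigma=0$, whereas $\Pi_\sigma\le(1-\min\phi)^n\le A/n$ if $N^v_\sigma=n$. Again we let $K\to\infty$ and then $\varepsilon\to0$.
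\end{proof}

\subsection{Extinction of the resident}

\begin{lemma}
\label{lemma_sweep}
In case (ii), there exists $\beta>0$ such that, for all large $n$,
\[
\limsup_{K\to\infty}\Pb\big(N^v_\sigma=n,\ N^u_{T_K}>0\big)\le An^{-\beta}.
\]
\end{lemma}

\begin{proof}
Both traits are viable, and the two inequalities of (ii) allow us to choose $\beta$ such that
\[
\frac{H^u}{H^v}<\beta<\min\Big(\frac{\kappa^{uu}}{\kappa^{vu}},\frac{\kappa^{uv}}{\kappa^{vv}}\Big).
\]
Define $\delta>0$ by $3\delta=\beta H^v-H^u$. By~\eqref{eq_comp}, on $[0,T_K]$,
\[
\beta C^v-C^u=(\beta\kappa^{vu}-\kappa^{uu})Y^u+(\beta\kappa^{vv}-\kappa^{uv})Y^v+o(1)\le o(1).
\]
With $a$ and $B$ given by Proposition~\ref{prop_mass}, let $\rho$ now be the first time at which $\beta C^v-C^u>\delta$ or $|\zeta|\notin[a,B]$. Then w.h.p.\ $\rho>T_K$.

We apply It\^o's formula to
\[
R_t=\frac{Y^u_t}{(Y^v_t)^{\beta}},
\]
before $\rho$ and while $N^v\ge2$. The processes $Y^u$ and $Y^v$ have no common jumps and are driven by independent Brownian motions. Since $R$ is linear in $Y^u$, the only second order terms come from $(Y^v)^{-\beta}$. As $N^v\ge2$, a jump divides $Y^v$ by at most $1+\|h^v\|/\min h^v$. By Taylor's formula and~\eqref{eq_bracket}, the second order terms in the drift of $(Y^v)^{-\beta}$ are therefore at most
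\[
A\,(Y^v)^{-\beta-2}\,\frac{Y^v}{K}\le\frac{A}{N^v}\,(Y^v)^{-\beta}.
\]
Together with~\eqref{eq_ito}, this bounds the drift of $R$ by
\[
\Big(H^u-C^u-\beta(H^v-C^v)+\beta\bar bq_K+\frac A{N^v}\Big)R\le\Big(-2\delta+\beta\bar bq_K+\frac A{N^v}\Big)R .
\]
So there is an integer $n_0\ge1$ such that, for large $K$, the drift of $R$ is at most $-\delta R$ before $\rho$ whenever $N^v>n_0$.

Let $n>n_0$. Let $\tau$ be the first time after $\sigma$ at which $N^v=n_0$, and set
\[
\theta=\tau\wedge\rho\wedge T_K,\qquad\Omega_K=\{N^v_\sigma=n,\ \sigma<\rho\wedge(T_K/2)\}.
\]
On $\Omega_K$, the process $e^{\delta(t-\sigma)}R_t$ is a non-negative supermartingale between $\sigma$ and $\theta$. Hence
\begin{equation}
\label{eq_super}
\E\big[\one_{\Omega_K}e^{\delta(\theta-\sigma)}R_\theta\big]\le\E\big[\one_{\Omega_K}R_\sigma\big]\le A\,(K/n)^\beta .
\end{equation}
On the event $\Omega_K\cap\{\rho>T_K,\ N^u_{T_K}>0\}$, there are two possibilities.
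\begin{itemize}[noitemsep]
\item If $\theta=\tau$, then $|\zeta^v_\theta|=n_0/K$ and $|\zeta^u_\theta|\ge a-n_0/K$. So $R_\theta\ge K^\beta/A$ for large $K$.
\item If $\theta=T_K$, then a resident is alive and $|\zeta^v_\theta|\le B$. So $R_\theta\ge1/(AK)$. Moreover, $e^{\delta(\theta-\sigma)}\ge e^{\delta T_K/2}\ge K^{1+\beta}$ for large $K$, by~\eqref{eq_TK}.
\end{itemize}
In both cases $e^{\delta(\theta-\sigma)}R_\theta\ge K^\beta/A$. By~\eqref{eq_super} and Markov's inequality, this event has probability at most $An^{-\beta}$. This concludes the proof, because w.h.p.\ $\rho>T_K$ and, by Lemma~\ref{lemma_survival}, $\sigma<T_K/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_dimo}]
By Lemma~\ref{lemma_survival} and~\eqref{eq_frozen}, w.h.p.\ $\sigma<T_K$ and $|\zeta^u_\sigma|$ lies between $|\bar\xi^u|/2$ and $2|\bar\xi^u|$. On $\{N^v_\sigma=0\}$ only the trait $u$ remains, and we apply Proposition~\ref{prop_mass} from time $\sigma$. With Lemma~\ref{lemma_survival}, this gives, for some $a>0$ independent of $n$,
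\[
\Pb\big(\zeta_{T_K}\in\CS_K(u,a)\big)\ge1-\phi(x_K)-A/n-o(1).
\]
In case (ii), w.h.p.\ the total mass at time $T_K$ belongs to $[a,1/a]$, after decreasing $a$ if necessary. Lemmas~\ref{lemma_survival} and~\ref{lemma_sweep} then give
\[
\Pb\big(\zeta_{T_K}\in\CS_K(v,a)\big)\ge\phi(x_K)-A/n-An^{-\beta}-o(1).
\]
In case (i), this probability is trivially at least $\phi(x_K)=0$. The two events are disjoint and $n$ is arbitrarily large, so the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{theo_main}}
\label{sec_proof}

Let $\Theta_K=1/(Kq_K)$. By~\eqref{eq_scaling}, the times $T_K=t\Theta_K$ satisfy~\eqref{eq_TK} for every $t>0$. Fix $0<t_1<\dots<t_J$ and continuous functions $F_1,\dots,F_J$ on the space of finite measures, bounded by $1$. We must show that
\begin{equation}
\label{eq_goal}
\E\prod_{j=1}^JF_j(\nu^K_{t_j\Theta_K})\longrightarrow\E\prod_{j=1}^JF_j(\Lambda_{t_j}).
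\end{equation}
The claim about $t=0$ is then immediate, since $\xi_0$ is deterministic. For some $a_0>0$, w.h.p.\ $\nu^K_0\in\CS_K(u_0,a_0)$. By Proposition~\ref{prop_mass}, there is $B>\bar b/\uc$ such that w.h.p.\ $|\nu^K|\le B$ on $[0,t_J\Theta_K]$.

\medskip
\noindent\textbf{Step 1: uniformization.} Let $\Gamma=\bar bB$. For a population $\mu$ with $|\mu|\le B$, define the sub-probability measure
\[
Q(\mu;dx,dv)=\frac1\Gamma\int_{w\in\CU}p^w(x)b^w(x)k(x,w,v)\,\mu(dx,dw)\,dv .
\]
We set $Q(\mu;\cdot)=0$ if $|\mu|>B$. Let $s_1<s_2<\cdots$ be the points of an independent Poisson process with rate $\Gamma$. We build a process $\hat\nu^K$, started from $\nu^K_0$, which evolves as the clonal process between the times $s_i\Theta_K$. At each of these times, if its state is $\mu$, it receives a mutant $(x,v)$ with probability $Q(\mu;dx,dv)$, and is otherwise unchanged.

While the mass is at most $B$, mutants arrive at rate $Kq_K\Gamma Q(\mu;dx,dv)$, exactly as for $\nu^K$. The two processes thus have the same law until the mass exceeds $B$, and we may replace $\nu^K$ by $\hat\nu^K$ in~\eqref{eq_goal}.

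Similarly, $\int\omega(u,v)dv\le\bar b\,|\bar\xi^u|\le\Gamma$. So $U$ can be built by applying, at each time $s_i$, the Markov kernel
\[
P(u,dv)=\frac{\omega(u,v)}\Gamma\,dv+\Big(1-\int_\CU\frac{\omega(u,w)}\Gamma\,dw\Big)\delta_u(dv),
\]
which preserves viability.

We now condition on the Poisson process. Almost surely it has a finite number $n$ of points in $[0,t_J]$, and these differ from $0$ and from the $t_j$. Given these points, let
\[
G_K(\mu)=\E_\mu\prod_jF_j(\hat\nu^K_{t_j\Theta_K}),\qquad G(u)=\E_u\prod_jF_j(\Lambda_{t_j}),
\]
with $G(u)=0$ if $u$ is not viable. By dominated convergence, it is enough to prove that
\begin{equation}
\label{eq_induction}
\sup_{\mu\in\CS_K(u,a)}|G_K(\mu)-G(u)|\longrightarrow0\qquad\text{for all viable }u\text{ and all }a>0 .
\end{equation}

\medskip
\noindent\textbf{Step 2: induction on $n$.} We prove~\eqref{eq_induction} for all choices of the times and of the functions $F_j$. For $n=0$, it follows from Proposition~\ref{prop_mono}.

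Let $n\ge1$, and start from any sequence $\mu_K\in\CS_K(u,a)$. By Proposition~\ref{prop_mono}, each factor with $t_j<s_1$ converges in probability to the constant $F_j(\bar\xi^u\delta_u)$, which is also the corresponding factor of $G(u)$. We may therefore assume that $s_1<t_1$. Choose $s'$ strictly between $s_1$ and $\min(s_2,t_1)$. Define $G'_K$ and $G'$ as $G_K$ and $G$, with the Poisson points $s_2-s',\dots,s_n-s'$ and the observation times $t_j-s'$. They satisfy~\eqref{eq_induction} by the induction hypothesis, and $G(u)=\int P(u,dv)G'(v)$.

Let $\chi_K$ be the state just before time $s_1\Theta_K$, and set $\Psi_K(\mu)=\E_\mu\big[G'_K(\zeta_{(s'-s_1)\Theta_K})\big]$. The Markov property gives
\begin{equation}
\label{eq_markov}
G_K(\mu_K)=\E\Big[\Psi_K(\chi_K)+\int\Big(\Psi_K\big(\chi_K+\tfrac1K\delta_{(x,v)}\big)-\Psi_K(\chi_K)\Big)Q(\chi_K;dx,dv)\Big].
\end{equation}
By Proposition~\ref{prop_mono}, $\chi_K\to\bar\xi^u\delta_u$ in probability, and in particular w.h.p.\ $|\chi_K|<B$. Proposition~\ref{prop_mass} and the induction hypothesis give
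\[
\Psi_K(\chi_K)=G'(u)+o(1).
\]
For almost every $v$, Proposition~\ref{prop_dimo} and the induction hypothesis give, uniformly in $x$,
\[
\Psi_K\big(\chi_K+\tfrac1K\delta_{(x,v)}\big)=\phi^{vu}(x)G'(v)+\big(1-\phi^{vu}(x)\big)G'(u)+o(1).
\]
Fix such a $v$, and apply Proposition~\ref{prop_mono} with $f=p^ub^uk(\cdot,u,v)\phi^{vu}$. It shows that the integral over $x$ in~\eqref{eq_markov}, seen as a density in $v$, converges in probability to $\Gamma^{-1}\omega(u,v)\big(G'(v)-G'(u)\big)$. This density is bounded by $2\bar k$, and $\CU$ has finite Lebesgue measure. By dominated convergence,
\[
G_K(\mu_K)\longrightarrow G'(u)+\int_\CU\frac{\omega(u,v)}{\Gamma}\big(G'(v)-G'(u)\big)\,dv=G(u).
\]
This proves~\eqref{eq_induction}, and hence Theorem~\ref{theo_main}.\qed

\end{document}
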